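\documentclass{article}
\usepackage{amssymb,amsmath}

\newcommand\acl{\hbox{\rm acl}}
\newcommand\SL{\hbox{\rm SL}}
\newcommand\zz{\mathbb{Z}}
\newcommand\ff{\mathbb{F}}
\newcommand\mm{\mathbb{M}}
\newcommand{\proof}{\noindent {\bf Proof.}\hspace{2mm}}
\newcommand{\qed}{{$\square$}\medbreak}
\newenvironment{repstat}[1]{\medbreak\noindent{\bf #1 }\em}{\medbreak}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{cor}[lemma]{Corollary}

\begin{document}

\title{On centralizers of tori in superstable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that centralizers of decent tori are connected in every connected
superstable group whose Lascar rank is a monomial $\omega^\alpha\cdot n$, in
particular in every simple superstable group, and we give a counterexample
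in every other rank. In arbitrary rank the conclusion holds when the
Pr\"ufer ranks are finite. We apply this to the conjugacy of maximal tori
and to tori of automorphisms that need not lie in any definable group.
\end{abstract}

\section{Introduction}

In a connected linear algebraic group, every torus has a connected
centralizer. The classical proof is geometric, but the statement survives in
groups that have only a notion of dimension. Call {\em decent torus} the
definable hull of a divisible abelian torsion subgroup. Alt\i nel and
Burdges proved the following.

\begin{fact}[{\cite[Theorem 1]{ab}}]\label{abfact}
In a connected group of finite Morley rank, decent tori have connected
centralizers.
\end{fact}

The strongest version known to us is due to Fr\'econ. A {\em pseudo-torus}
is a definable divisible abelian group with no quotient definably isomorphic
to the additive group of an infinite definable field. A definable subgroup
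is {\em generous} if the union of its conjugates is generic.

\begin{fact}[{\cite[Corollary 2.12]{frecon}}]\label{freconfact}
In a connected group of finite Morley rank, pseudo-tori have connected and
generous centralizers.
\end{fact}

Both results rest on the additivity of a finite rank. The purpose of this
paper is to remove the hypothesis of finite Morley rank and to find the
exact range of Lascar ranks in which the conclusion holds.

We isolate the property of tori that the argument needs. A connected
type-definable abelian group $T$ will be called a {\em Kronecker group} if,
for every $n$, the definable hull of a generic element of $T^n$ is all of
$T^n$. Decent tori are always Kronecker groups (Lemma \ref{decentkron}). In
finite Morley rank the Kronecker groups are exactly the pseudo-tori
(Proposition \ref{pseudokron}). We say that $T$ is {\em rigid} in $G$ if,
for each definable abelian subgroup $D$ of $G$, conjugation in $G$ induces
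only finitely many maps $T\to D$. Our main result, in which $U$ denotes
Lascar rank, contains Facts \ref{abfact} and \ref{freconfact} as the finite
Morley rank case of (a).

\begin{theorem}\label{main}
Let $G$ be a connected superstable group and $T$ a Kronecker subgroup of
$G$, for example a decent torus. Assume that either
\begin{itemize}
\item[(a)] $U(G)$ is a monomial $\omega^\alpha\cdot n$, or
\item[(b)] $T$ is rigid in $G$.
\end{itemize}
Then $C_G(T)$ is connected and generous.
\end{theorem}

Condition (a) holds for all simple superstable groups and for all groups of
rank at most $\omega$. Condition (b) holds for every decent torus as soon as
$G$ has {\em finite Pr\"ufer ranks}, that is, contains no divisible abelian
$p$-group of infinite Pr\"ufer rank for any prime $p$. Linear groups are an
example. Under either assumption on $G$ we also extend Cherlin's conjugacy
theorem for maximal tori \cite{cherlin} (Corollary \ref{conjugacy}).

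One would like to have Fact \ref{abfact} for all connected superstable
groups, or at least for the $\omega$-stable ones. This is false, already in
rank $\omega+1$. Section \ref{examples} shows that condition (a) gives the
whole range.

\begin{theorem}\label{range}
For an ordinal $\gamma$, the following are equivalent.
\begin{itemize}
\item In every connected superstable group of Lascar rank $\gamma$, decent
tori have connected centralizers.
\item $\gamma$ is a monomial.
\end{itemize}
If $\gamma$ is not a monomial, there is a metabelian counterexample with a
definable decent torus, and it is $\omega$-stable when $\gamma$ is
countable.
\end{theorem}

In the same section we observe that, by a theorem of Sela, superstability
cannot be weakened to stability in (b).

The last section strengthens Fact \ref{abfact} inside finite Morley rank as
well. There the torus is a group of automorphisms, each of which is
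definable. We do not assume that they are uniformly definable, so the torus
need not lie in any definable group, and Facts \ref{abfact} and
\ref{freconfact} do not apply.

\begin{theorem}\label{outer}
Let $G$ be a connected $\omega$-stable group with finite Pr\"ufer ranks, for
example a connected group of finite Morley rank. Let $T$ be a divisible
abelian torsion group acting on $G$ by definable automorphisms. Then
$C_G(T)$ is connected.
\end{theorem}

The idea of recovering a torus from the definable hull of a generic element
comes from Burdges and Cherlin \cite{bc} and from \cite{ab}. What replaces
finiteness of the rank is the observation that the failure of rigidity is
always negligible with respect to the leading monomial of $U(G)$
(Lemma \ref{few}).

\section{Tori in superstable groups}\label{background}

Our references for stable groups are \cite{poizat} and \cite{wagner}. Groups
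may carry additional structure. We work in a monster model $\mm$, with
imaginaries, and the hypotheses of rigidity and of finite Pr\"ufer ranks are
understood there. Connectedness and generosity of a definable subgroup
descend to any model over which it is defined. {\em Definable} allows
parameters, $M$ denotes a small model, and $x^g=g^{-1}xg$.

\begin{fact}[{\cite[Chapters 1 and 5]{poizat}}]\label{bs}
Let $G$ be a stable group.

1. {\em (Baldwin--Saxl)} For each uniformly definable family of subgroups
there is an $n$ such that the intersection of any subfamily is the
intersection of at most $n$ of its members. These intersections satisfy both
chain conditions. This applies in particular to centralizers.

2. A type-definable subgroup is an intersection of definable subgroups.
\end{fact}

The {\em definable hull} $d(X)$ of a subset $X$ is the intersection of the
definable subgroups containing $X$. Applying Fact \ref{bs} to one family at
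a time, we see that $d(X)$ is type-definable, that it lies in every
type-definable subgroup containing $X$, and that it is the hull of a small
subset of $X$. Moreover $C_G(d(X))=C_G(X)$. The hull of a divisible abelian
subgroup is abelian and connected.

\begin{fact}[{\cite[Chapters 5 and 6]{poizat}}]\label{generics}
In a superstable theory, let $H$ be a group type-definable over $M$.

1. An element of $H$ is generic if and only if it has the maximal rank
$U(H)$. Translates of a generic by independent elements of $H$, and its
images in definable quotients, are generic.

2. Every coset of $H^\circ$ in $H$ contains generics over $M$. Two generics
have the same type over $M$ if and only if they lie in the same coset.

3. {\em (Lascar inequalities)} Over any base set,
\[U(x/y)+U(y)\leq U(xy)\leq U(x/y)\oplus U(y),\]
where $\oplus$ is the natural sum. The upper bound is attained when $x$ and
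$y$ are independent.
\end{fact}

\begin{fact}[{\cite{bl}}]\label{bl}
Let $G$ be a superstable group with $U(G)=\omega^\alpha n+\rho$, where
$n\geq1$ and $\rho<\omega^\alpha$. Then $G$ has a definable normal subgroup
$N$ with $U(N)=\omega^\alpha n$ and $U(G/N)=\rho$. In particular, simple
superstable groups have monomial rank.
\end{fact}
This is often stated with $N$ type-definable. A definable normal subgroup of
least rank containing that one then has the same rank.

We now check that the usual tori are Kronecker groups. The first lemma is a
variant of the argument of \cite[Lemma 1.5]{bc}.

\begin{lemma}\label{decentkron}
A decent torus of a stable group is a Kronecker group.
\end{lemma}
\proof
Let $T=d(T_0)$, with $T_0$ a small divisible abelian torsion group contained
in $M$. Since $T^n=d(T_0^n)$ is again a decent torus, it suffices to show
that $d(a)=T$ for $a$ generic in $T$ over $M$.

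Otherwise some definable subgroup $X$ contains $a$ and omits an element
$s\in T_0$. For each $t\in T_0$, the elements $at$ and $a$ have the same
type over $M$. So some image $X_t$ of $X$ under an automorphism over $M$
contains $at$ and omits $s$. By Fact \ref{bs},
$\bigcap_tX_t=X_{t_1}\cap\dots\cap X_{t_k}$ for some $t_1,\dots,t_k$. If $m$
is the product of the orders of the $t_i$, then $a^m=(at_i)^m$ belongs to
this intersection. Choose $t\in T_0$ with $t^m=s$. Then
$s=(at)^ma^{-m}\in X_t$, a contradiction.
\qed

For subgroups $T$ and $D$ of $G$ we set
\[E(T,D)=\{C_G(T)g: T^g\leq D\}.\]
Its elements correspond bijectively to the maps $T\to D$ induced by
conjugation, and we write $t^e$ for the image of $t$ under $e\in E(T,D)$. If
$D$ is definable, so is $E(T,D)$. Indeed, the intersection $D_0$ of the
conjugates of $D$ containing $T$ is definable, and $T^g\leq D$ if and only
if $D_0^g\leq D$.

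\begin{lemma}\label{decentrigid}
In a stable group with finite Pr\"ufer ranks, decent tori are rigid.
\end{lemma}
\proof
Let $T=d(T_0)$ as above and let $D$ be definable and abelian. Both $T_0$ and
the largest divisible torsion subgroup $D_1$ of $D$ are countable. An
element of $E(T,D)$ is determined by the map $T_0\to D_1$ that it induces.
So the definable set $E(T,D)$ is small, hence finite.
\qed

The next proposition serves only to compare Theorem \ref{main} with
Fact \ref{freconfact}. Its substance is the rigidity of pseudo-tori
discovered by Fr\'econ \cite{frecon}.

\begin{prop}\label{pseudokron}
In a group of finite Morley rank, the Kronecker subgroups are the
pseudo-tori.
\end{prop}
\proof
Quotients of Kronecker groups are Kronecker. An infinite group of bounded
exponent is not Kronecker. Nor is the additive group $K_+$ of an infinite
field, since $K_+^2$ is covered by lines. So a Kronecker group is a
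pseudo-torus.

Let $T$ be a pseudo-torus. So is $T^n$, because in characteristic $0$ the
group $K_+$ has no proper nontrivial definable subgroup. Thus we need only
show that a generic $a\in T$ lies in no proper definable subgroup. If it
does, some power of $a$, which is still generic, lies in a maximal proper
connected definable subgroup $Y$. It therefore suffices to prove that the
set of all such $Y$ is small.

After factoring out their intersection, we may assume that $T$ embeds in a
finite product $\prod T/Y_i$. The factors are minimal, that is, they have no
proper infinite definable subgroup. Each connected definable subgroup of $T$
is then a finite sum of minimal subgroups: project it with finite kernel to
a shortest possible subproduct, and take the connected components of the
preimages of the factors. So we count the minimal subgroups $R$ of $T$. They
are divisible. If $R$ has torsion, it is the hull of its torsion, and the
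torsion of $T$ is countable. If $R$ is torsion-free, each projection
$R\to T/Y_i$ is trivial or bijective, so $R$ is determined by finitely many
definable isomorphisms between torsion-free factors.

It remains to see that a torsion-free factor $S$ has no infinite definable
family of endomorphisms. The definable endomorphisms of $S$ form a division
ring $F$, and evaluation at a nontrivial $v\in S$ is injective on $F$. By
Zil'ber's indecomposability theorem, the values at $v$ of an infinite
definable family would generate $S$ in finitely many steps. Then $F$ would
be a definable division ring, hence a field \cite[Chapter 3]{poizat}, with
$S\cong F_+$. This is excluded.
\qed

Among divisible abelian groups of finite Morley rank, no larger class will
do. If $f:T\to K_+$ is onto, then
$t\mapsto\left(t,\left(\begin{smallmatrix}1&f(t)\\0&1\end{smallmatrix}\right)\right)$
embeds $T$ in $T\times\SL_2(K)$ with disconnected centralizer.

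\section{Centralizers of tori}\label{mainsection}

Throughout this section $G$ is a superstable group. Three lemmas precede the
proof of Theorem \ref{main}. The first says that a generic element remembers
the central Kronecker subgroups.

\begin{lemma}\label{hull}
Let $H$ be a definable subgroup of $G$ and $T\leq Z(H)$ a Kronecker group,
both defined over $M$. If $a$ is any generic of $H$ over $M$, then
$T\leq d(a)$.
\end{lemma}
\proof
Let $X$ be a definable subgroup containing $a$. Let $n$ be given by
Fact \ref{bs} for the images of $X$ under automorphisms over $M$. Take
$(t_0,\dots,t_n)$ generic in $T^{n+1}$ over $Ma$. As $T\leq H^\circ$, each
$at_i$ has the same type as $a$ over $M$, and so lies in such an image
$X_i$. After renumbering, $X_0\geq X_1\cap\dots\cap X_n$.

Let $D$ be the double centralizer of $T\cup\{a\}$, a definable abelian
group, and put
\[Y=\{(s_0,\dots,s_n)\in D^{n+1}:\ \exists x\in D\ \
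xs_0\in X_0,\dots,xs_n\in X_n\}.\]
This is a definable subgroup containing $(t_0,\dots,t_n)$, so it contains
$T^{n+1}$. In particular $(s,1,\dots,1)\in Y$ for every $s\in T$. A witness
$x$ for this tuple lies in $X_1\cap\dots\cap X_n\leq X_0$, and $xs\in X_0$.
Hence $s\in X_0$. Thus $T\leq X_0$, and $T\leq X$ because $T$ is defined
over $M$.
\qed

The second lemma bounds the failure of rigidity.

\begin{lemma}\label{few}
Let $T$ be a Kronecker subgroup and $D$ a definable abelian subgroup of $G$,
both defined over a small set $B$. If $U(D)<\omega^{\alpha+1}$, then
$U(e/B)<\omega^\alpha$ for every $e\in E(T,D)$.
\end{lemma}
\proof
Suppose $U(e/B)\geq\omega^\alpha$. Given $k$, let
$\bar e=(e_1,\dots,e_k)$ consist of independent realizations of the type of
$e$ over $B$. Let $\bar t$ be generic in $T^k$ over $B\bar e$, and set
$y=t_1^{e_1}\cdots t_k^{e_k}\in D$.

Assume that also $y=t_1^{e_1'}\cdots t_k^{e_k'}$ with $e_i'\in E(T,D)$. The
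two homomorphisms $T^k\to D$ given by $\bar s\mapsto\prod s_i^{e_i}$ and
$\bar s\mapsto\prod s_i^{e_i'}$ agree on a type-definable subgroup
containing $\bar t$. They therefore agree on $T^k$, and $e_i=e_i'$ for all
$i$. So $\bar e$ is definable over $B\bar ty$, and
\[U(D)\geq U(y/B\bar t)\geq U(\bar e/B\bar t)=U(\bar e/B)\geq
\omega^\alpha k.\]
As $k$ is arbitrary, $U(D)\geq\omega^{\alpha+1}$, a contradiction.
\qed

The third lemma is a criterion for generosity. In finite rank it is the
familiar computation of Cherlin and Jaligot \cite{cj}. A related criterion
for superstable groups is due to Mustafin (see \cite[\S2]{oh}). The group
$G$ need not be connected here.

\begin{lemma}\label{generous}
Let $H$ be a definable subgroup of $G$. Over a small base set defining $H$,
let $a$ be generic in $H$ and let $g$ be generic in $G$ over $a$. Put
$b=a^g$ and $e=Hg$. Then $b$ is generic in $G$ in each of the following
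cases:
\begin{itemize}
\item[(i)] $U(G)=\omega^\alpha n$ and $U(e/b)<\omega^\alpha$;
\item[(ii)] $e\in\acl(b)$.
\end{itemize}
\end{lemma}
\proof
We may assume that $G$ is infinite. Write $U(G)=\omega^\alpha n+\rho$ with
$n\geq1$ and $\rho<\omega^\alpha$. All ranks below are less than
$\omega^{\alpha+1}$, and we let $\delta$ denote their coefficient of
$\omega^\alpha$. By the Lascar inequalities,
$\delta(xy)=\delta(x/y)+\delta(y)$.

Since $g$ lies in the coset $e$, we have
$n=\delta(g/e)+\delta(e)\leq\delta(H)+\delta(e)$. On the other hand,
$U(b/e)\geq U(b/g)=U(a/g)=U(H)$. In both cases $\delta(e/b)=0$, so
\[\delta(b)=\delta(b/e)+\delta(e)\geq\delta(H)+\delta(e)\geq n.\]
This settles (i).

We prove (ii) by induction on $U(G)$. Take $N$ as in Fact \ref{bl}, with
parameters independent from $a,g$, and add these parameters to the base. Let
bars denote images in $G/N$, and put $f=\bar H\bar g$. Then
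$\delta(\bar bf)=0$, whence $\delta(b/\bar bf)=n$ and
\[U(b/\bar bf)\geq\omega^\alpha n=U(N)\geq U(b/\bar b).\]
Thus $b$ is independent from $f$ over $\bar b$. But $f$ is definable from
$e$, so $f\in\acl(b)$. It follows that $f\in\acl(\bar b)$. By induction,
$\bar b=\bar a^{\bar g}$ is generic in $G/N$. Therefore
$U(b)\geq U(b/\bar b)+U(\bar b)=\omega^\alpha n+\rho$.
\qed

\begin{repstat}{Theorem \ref{main}}
Let $G$ be a connected superstable group and $T$ a Kronecker subgroup of
$G$. Assume that (a) $U(G)$ is a monomial $\omega^\alpha\cdot n$, or that
(b) $T$ is rigid in $G$. Then $C_G(T)$ is connected and generous.
\end{repstat}
\proof
For $x\in G$, let $D(x)=Z(C_G(x))$. This is an abelian group, definable over
$x$, which contains $d(x)$. Let $\Sigma$ be a finite nonempty set of
pairwise commuting conjugates of $T$, defined over $M$, and let
$H=C_G(\bigcup\Sigma)$. We claim:

\medskip\noindent
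$(*)$ {\em If $a$ is generic in $H$ over $M$ and $g$ is generic in $G$ over
$Ma$, then every member of $\Sigma$ lies in $D(a)$, and $b=a^g$ is generic
in $G$ over $M$.}
\medskip

Indeed, each $S\in\Sigma$ lies in $Z(H)$, so $S\leq D(a)$ by
Lemma \ref{hull}. Hence $C_G(S)g\in E(S,D(b))$. In case (a) this coset has
rank less than $\omega^\alpha$ over $Mb$, by Lemma \ref{few}. In case (b) it
is algebraic over $Mb$. The same is then true of
$Hg=\bigcap_{S\in\Sigma}C_G(S)g$, and Lemma \ref{generous} yields $(*)$.
Taking $\Sigma=\{T\}$, we see that $C_G(T)$ is generous.

Now let $L(x)$ be the centralizer of all the conjugates of $T$ that lie in
$D(x)$. It is definable. Choose $\Sigma$ so that $H$ is minimal, and fix $M$
over which $T$ and the members of $\Sigma$ are defined. The condition
\[x\in L(x)^\circ\eqno(**)\]
is invariant under conjugation and under automorphisms over $M$.

Let $a\in H^\circ$ be generic over $M$. By $(*)$ we have $L(a)\leq H$.
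Conversely, a conjugate of $T$ in $D(a)$ commutes with all members of
$\Sigma$, so it is centralized by $H$, by minimality. Thus $L(a)=H$, and $a$
satisfies $(**)$. By $(*)$, some generic of $G$ satisfies $(**)$. Since $G$
is connected, every generic of $G$ over $M$ does.

Finally, let $c$ be any generic of $C_G(T)$ over $M$. We apply $(*)$ to
$\{T\}$. It shows that $c$ is conjugate to a generic of $G$, so that $c$
satisfies $(**)$. It also shows that $T\leq D(c)$, so that
$L(c)\leq C_G(T)$. Hence $c\in L(c)^\circ\leq C_G(T)^\circ$. Every coset of
$C_G(T)^\circ$ in $C_G(T)$ contains a generic, so $C_G(T)$ is connected.
\qed

\begin{cor}\label{conjugacy}
Let $G$ be a connected superstable group which has monomial rank or finite
Pr\"ufer ranks. Then the maximal divisible abelian torsion subgroups of $G$
are conjugate.
\end{cor}
\proof
Let $T_1$ and $T_2$ be two of them, with hulls defined over $M$. By Lemmas
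\ref{decentkron} and \ref{decentrigid}, $(*)$ applies to both hulls. As $G$
has a unique generic type over $M$, for generic $b$ the abelian group $D(b)$
contains a conjugate of each $T_i$. The product of these two conjugates is a
divisible abelian torsion group, so they coincide by maximality.
\qed

\section{Groups of non-monomial rank}\label{examples}

In this section we prove Theorem \ref{range}. The counterexamples contain a
torus of infinite Pr\"ufer rank on which a connected group of smaller rank
acts nontrivially. The smallest one, of rank $\omega+1$, is
\[\bigl(W(k)[1/p]/W(k)\bigr)\rtimes k^*,\qquad k=\overline{\ff}_p,\]
where $W(k)$ is the ring of Witt vectors, $p$ is odd, and $x\in k^*$ acts by
the square of its Teichm\"uller representative $[x]$. Metabelian
$\omega$-stable groups of infinite rank in a similar spirit were constructed
by Chapuis \cite{chapuis}. To reach higher ranks we use the classical device
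of naming chains of substructures.

Fix an odd prime $p$. For an algebraically closed field $k$ of
characteristic $p$, let $F_k$ be the field of fractions of the subring of
$W(k)$ generated by the $[x]$, and let $V_k=F_k\cap W(k)$. Then $V_k$ is a
discrete valuation ring with uniformizer $p$, and each class modulo $p^n$
has a unique representative $\sum_{l<n}p^l[x_l]$. The construction is
functorial in $k$.

Given ordinals $\beta\geq0$ and $\lambda\geq1$, we define a two-sorted
structure $M_0=M_0(\beta,\lambda)$. The first sort is an algebraically
closed field $K$ of characteristic $p$, with predicates for a strictly
increasing chain $(K_i)_{i\leq\beta}$ of algebraically closed subfields
ending in $K_\beta=K$. The second sort is the additive group $A=A_\lambda$,
with predicates for the subgroups
\[A_j=F_K/V_K\ \oplus\bigoplus_{1<l\leq j}F_Kv_l\qquad(1\leq j\leq\lambda)\]
and constants for the elements $u_n=p^{-n}+V_K$ of $A_1$. We put $A_0=0$.
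The sorts are linked by the map $(x,a)\mapsto[x]a$.

\begin{prop}\label{structure}
The theory of $M_0(\beta,\lambda)$ is superstable, and it is $\omega$-stable
if $\beta$ and $\lambda$ are countable. Moreover $U(K)=\omega^\beta$ and
$U(A)=\omega^{\beta+1}\cdot\lambda$.
\end{prop}
\proof
We first describe the models. For a polynomial $P$ over $\zz$, the condition
$P([x_1],\dots,[x_m])\in p^nW(K)$ is given by polynomial equations in
$\bar x$ over $\ff_p$ which do not depend on $K$. By Noetherianity these
conditions are all equivalent for large $n$. So the valuation of
$P([\bar x])$ takes finitely many values, including possibly $\infty$, each
on a constructible set which does not depend on $K$. The following
properties of $M_0$ are therefore expressed by sets of first order
sentences.
\begin{itemize}
\item If $P([\bar x])=0$, then it acts on $A$ as $0$.
\item If $P([\bar x])$ has valuation $n<\infty$, then it acts surjectively
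on each $A_j$, and its kernel in $A$ is $A[p^n]$.
\item $A[p^n]$ lies in $A_1$ and consists of the pairwise distinct elements
$\sum_{l<n}p^l[x_l]u_n$.
\end{itemize}
Thus in any model the rule $(r/s)(sa)=ra$ makes $A$ a $V_K$-module. The
$A_j$ are divisible submodules, and the torsion submodule is canonically
$F_K/V_K$ and lies in $A_1$. The quotient $\tilde A$ of $A$ by its torsion
is a vector space over $F_K$, with a chain of subspaces $\tilde A_j$.

We next construct automorphisms. From now on $K$ and $A$ are the sorts of
$\mm$, and $M\prec\mm$ is small. Call a transcendence basis of $K$, or a
basis of $\tilde A$, {\em adapted} if it contains a basis of each member of
the chain. The {\em level} of a basis element is the index of the first
member containing it. Choose adapted bases in $M$. Their elements are
independent, and those of level greater than $j$ are independent over the
$j$th member of the chain. After clearing denominators, these facts are
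expressed by sets of formulas, so they remain true in $\mm$. By induction on
the level, we can thus extend the {\em old} bases of $M$ to adapted bases of
$K$ and $\tilde A$ by adding {\em new} elements.

Lift each basis vector of level $j$ to some $b\in A_j$, and choose
compatible elements $p^{-n}b\in A_j$, working inside $M$ for the old
vectors. This gives a decomposition
\[A=F_K/V_K\oplus\bigoplus_bF_Kb.\]
Here $A_j$ is the sum of the torsion and the summands of level at most $j$.
The submodule $A^+=V_KA(M)$ is the sum of the torsion and the old summands,
and $A(M)$ consists of the elements of $A^+$ with coordinates over $K(M)$.

A level-preserving bijection between two choices of new elements of $K$
extends to an automorphism of $K$ over $K(M)$ which preserves the $K_i$.
Acting on coordinates, it extends further to an automorphism of $\mm$ over
$M$. Likewise, a level-preserving bijection between two choices of new
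vectors, with their lifts, extends linearly to an automorphism of $\mm$ over
$M\cup K$. The number of new elements of each level does not depend on the
choices. We conclude:
\begin{enumerate}
\item The elements of $K_i$ that are transcendental over
$K(M)\cup\bigcup_{l<i}K_l$ have a single type over $M$. The type over $M$ of
a tuple of distinct new elements of $K$ depends only on their levels.
\item The elements of $A_j$ outside $A^++\bigcup_{l<j}A_l$ are all conjugate
over $M\cup K$.
\end{enumerate}
Every tuple from $K$ is algebraic over $M$ and finitely many new elements.
Every element of $A$ is the sum of an element of $A^+$, which is definable
over $M$ and a finite tuple from $K$, and of $0$ or an element as in 2. So
there are at most $|M|$ types over $M$. This gives superstability, and
$\omega$-stability when the language is countable.

For the upper bounds on ranks, suppose that over each model all types in a
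definable set $X$, with at most one exception, have rank less than $\xi$.
Then $U(X)\leq\xi$, since a type of greater rank would have two extensions
of rank at least $\xi$ over some model. We use this remark inductively.
Apart from the type in 1, an element of $K_i$ is algebraic over $M$, or over
$M$ and a finite tuple from some $K_l$ with $l<i$. Hence
$U(K_i)\leq\omega^i$. In particular, the elements of $A^+$ have rank less
than $\omega^{\beta+1}$ over $M$. Apart from the type in 2, an element of
$A_j$ lies in $A^++A_l$ for some $l<j$, and so has rank less than
$\omega^{\beta+1}(l+1)$. Hence $U(A_j)\leq\omega^{\beta+1}j$.

For the lower bounds, $K_0$ is infinite and $K_l^n$ injects definably in
$K_i$ for all $l<i$ and all $n$. So $U(K_i)=\omega^i$. The maps
\[\bar x\mapsto\sum_{l<n}p^l[x_l]u_n\quad\hbox{and}\quad
\bar x\mapsto\sum_{l<n}p^l[x_l]v_{j+1}+A_j\]
inject $K^n$ in $A_1$ and in $A_{j+1}/A_j$. These groups thus have rank at
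least $\omega^{\beta+1}$. The Lascar inequalities and induction on $j$ now
give $U(A_j)\geq\omega^{\beta+1}j$.
\qed

\begin{repstat}{Theorem \ref{range}}
Decent tori have connected centralizers in all connected superstable groups
of Lascar rank $\gamma$ if and only if $\gamma$ is a monomial. Otherwise
there is a metabelian counterexample with a definable decent torus, which is
$\omega$-stable when $\gamma$ is countable.
\end{repstat}
\proof
For monomial $\gamma$, apply Lemma \ref{decentkron} and Theorem \ref{main}.
Otherwise write
\[\gamma=\omega^\alpha\oplus\omega^\beta\oplus\omega^{\gamma_1}\oplus\dots
\oplus\omega^{\gamma_m}\]
with $\alpha>\beta$ and $m\geq0$. Choose $\lambda$ with
$\omega^{\beta+1}\lambda=\omega^\alpha$. In $M_0(\beta,\lambda)$, form
$G_0=A\rtimes K^*$, where $x$ acts as $[x]^2$. By Proposition
\ref{structure}, $U(G_0)=\omega^\alpha\oplus\omega^\beta$. The group $G_0$
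is connected because $A$ and $K^*$ are divisible.

The definable subgroup $T=A_1$ is a decent torus: it is the hull of
$A_1(M_0)$, which is a divisible $p$-group. On $A[p]\cong K$, the element
$x$ acts as multiplication by $x^2$. Therefore
\[C_{G_0}(T)=A\times\{\pm1\},\]
which is disconnected. To obtain rank $\gamma$, work in the disjoint union
of $M_0(\beta,\lambda)$ and the structures $M_0(\gamma_i,1)$. Take the
direct product of $G_0$ with the multiplicative groups of the $m$ additional
fields.
\qed

Finite Pr\"ufer ranks do not suffice without superstability. Our example
depends on the following theorem, whose second part we quote from a
preprint. It is not used elsewhere in this paper.

\begin{fact}[{\cite{sela8}; \cite[Theorem 8.1]{sela10}}]\label{sela}
Free groups are stable, and the free product of two stable groups is stable.
\end{fact}

\begin{prop}\label{stable}
There is a connected stable group with finite Pr\"ufer ranks in which a
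definable decent torus has a disconnected centralizer.
\end{prop}
\proof
Let $T=\zz_{p^\infty}$ with $p$ odd, and let $P=T\times\zz/2\zz$. Let $G$ be
the free product of $P$ with the free group on $y_1,y_2,\dots$. It is stable
by Fact \ref{sela}. The centralizer of any element of prime order is a
conjugate of $P$. So $P$ and its group of squares $T$ are definable,
$C_G(T)=P$ is disconnected, and the Pr\"ufer ranks are at most $1$ in every
elementary extension.

Connectedness follows from Poizat's argument for free groups
\cite{poizat83}. A definable subgroup $X$ of finite index is defined over
some $G_m=\langle P,y_1,\dots,y_m\rangle$. It contains $y_i^{-1}y_j$ for
some $j>i>m$. Automorphisms of $G$ over $G_m$ carry this element to $xy_l$,
for any $x\in G_m$ and $l>m$. Hence $X=G$.
\qed

\section{Automorphisms of connected groups}

A divisible torsion group of definable automorphisms need not generate a
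definable one. For instance, $\zz_{p^\infty}$ acts by scalars on a pure
complex vector space. We can, however, adjoin one automorphism $\tau$ at a
time. If its order is large enough, a generic element of a suitable coset
remembers a high power of $\tau$ up to finitely many possibilities, and
Lemma \ref{generous} applies. We then compare two generous cosets, as is
done in \cite{ab} and \cite{bc}.

\begin{repstat}{Theorem \ref{outer}}
Let $G$ be a connected $\omega$-stable group with finite Pr\"ufer ranks, and
$T$ a divisible abelian torsion group acting on $G$ by definable
automorphisms. Then $C_G(T)$ is connected.
\end{repstat}
\proof
The group $T$ is a direct sum of Pr\"ufer groups. By the descending chain
condition on definable subgroups, $C_G(T)$ is the fixed group of finitely
many summands. Each summand acts on the fixed group of the others, so we may
assume that $T\cong\zz_{p^\infty}$. Suppose that $C=C_G(T)$ is disconnected.
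We may also assume that no proper connected definable $T$-invariant subgroup
of $G$ is a counterexample. We compute in the abstract group $G\rtimes T$,
and we choose $M$ over which the action of each element of $T$ is definable.

Take $a_0\in C^\circ$ and $a_1\in C\setminus C^\circ$, generic in $C$ over
$M$. There is a power $q$ of $p$ such that, for $i=0,1$, the group
$D_i=d(a_i^q)$ equals $d(a_i^{qp^j})$ for all $j$. Then $D_i$ is
$p$-divisible. So its $p$-torsion $S_i$ is divisible, and has finite
Pr\"ufer rank. The group $C_G(S_1)$ is $T$-invariant because $S_1\leq C$,
and it is connected by Theorem \ref{main}(b). It contains $a_1$, so its
intersection with $C$ is disconnected. By minimality, $S_1\leq Z(G)$.

Choose $\tau\in T$, of order $r\geq q$, with $C_G(\tau^q)=C$. The group
$\hat G=G\rtimes\langle\tau\rangle$ is definable over $M$, with connected
component $G$. The elements $x_i=\tau a_i$ are generic in
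\[\hat C=C_{\hat G}(\tau^q)=C\times\langle\tau\rangle.\]
For $x\in\hat G$, put
\[\Omega(x)=\{y\in x^qd(x^r):y^r=1\}.\]
Since $x_i^r=a_i^r$, we have $d(x_i^r)=D_i$ and $x_i^qD_i=\tau^qD_i$.
Therefore $\Omega(x_i)=\tau^qS_i[r]$, a finite set containing $\tau^q$.

Let $g_i\in G$ be generic over $Ma_i$. Then $(\tau^q)^{g_i}$ belongs to the
finite set $\Omega(x_i^{g_i})$, so $\hat Cg_i$ is algebraic over $M$ and
$x_i^{g_i}$. By Lemma \ref{generous}, both elements $x_i^{g_i}$ are generic
in $\hat G$. They lie in the same coset $\tau G$, so they have the same type
over $M$. After moving $a_0$ by an automorphism over $M$, we thus have
\[x_1=x_0^g\quad\hbox{for some }g\in G.\]
Then $(\tau^q)^g\in\Omega(x_1)$, that is, $(\tau^q)^g=\tau^qz$ with
$z\in S_1$. As $z$ is central in $G$, it follows that $C^g=C$.

Now $T$ centralizes both $\tau^q$ and $z$. So
$(\tau^q)^{g^t}=(\tau^qz)^t=(\tau^q)^g$ for every $t\in T$, whence
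\[\varphi(t):=g^{-1}g^t\in C^g=C.\]
Since $T$ centralizes $C$, we get $\varphi(ts)=\varphi(s)\varphi(t)$. Thus
$\varphi(T)$ is a divisible subgroup of $C$, and it lies in $C^\circ$.
Finally $\tau^g=\tau\varphi(\tau)^{-1}$, and the equation
$\tau a_1=\tau^ga_0^g$ gives
\[a_1=\varphi(\tau)^{-1}a_0^g\in C^\circ.\]
This contradicts the choice of $a_1$.
\qed

\begin{thebibliography}{99}

\bibitem{ab}
T.~Alt\i nel and J.~Burdges.
\newblock On analogies between algebraic groups and groups of finite Morley
rank.
\newblock {\em J. London Math. Soc.}, 78:213--232, 2008. arXiv:0904.3032.

\bibitem{bl}
C.~Berline and D.~Lascar.
\newblock Superstable groups.
\newblock {\em Ann. Pure Appl. Logic}, 30:1--43, 1986.

\bibitem{bc}
J.~Burdges and G.~Cherlin.
\newblock Semisimple torsion in groups of finite Morley rank.
\newblock {\em J. Math. Logic}, 9:183--200, 2009.

\bibitem{chapuis}
O.~Chapuis.
\newblock From ``metabelian $\mathbb{Q}$-vector spaces'' to new
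$\omega$-stable groups.
\newblock {\em Bull. Symbolic Logic}, 2:84--93, 1996.

\bibitem{cherlin}
G.~Cherlin.
\newblock Good tori in groups of finite Morley rank.
\newblock {\em J. Group Theory}, 8:613--621, 2005.

\bibitem{cj}
G.~Cherlin and E.~Jaligot.
\newblock Tame minimal simple groups of finite Morley rank.
\newblock {\em J. Algebra}, 276:13--79, 2004.

\bibitem{frecon}
O.~Fr\'econ.
\newblock Pseudo-tori and subtame groups of finite Morley rank.
\newblock {\em J. Group Theory}, 12:305--315, 2009.

\bibitem{oh}
A.~Ould Houcine.
\newblock Superstable groups acting on trees.
\newblock arXiv:0809.3441.

\bibitem{poizat83}
B.~Poizat.
\newblock Groupes stables, avec types g\'en\'eriques r\'eguliers.
\newblock {\em J. Symbolic Logic}, 48:339--355, 1983.

\bibitem{poizat}
B.~Poizat.
\newblock {\em Groupes Stables}.
\newblock Nur Al-Mantiq Wal-Ma'rifah, Villeurbanne, 1987.

\bibitem{sela8}
Z.~Sela.
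\newblock Diophantine geometry over groups VIII: stability.
\newblock {\em Ann. of Math.}, 177:787--868, 2013.

\bibitem{sela10}
Z.~Sela.
\newblock Diophantine geometry over groups X: the elementary theory of free
products of groups.
\newblock arXiv:1012.0044.

\bibitem{wagner}
F.~Wagner.
\newblock {\em Stable Groups}.
\newblock Cambridge University Press, 1997.

\end{thebibliography}

\end{document}
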